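\documentclass[11pt,leqno]{article}
\usepackage[a4paper, total={6in, 8.5in}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumitem,titlesec,hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\He}{\mathcal{H}}
\newcommand{\Ha}{\widehat{\mathcal{H}}}
\newcommand{\Br}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathfrak{p}}

\titleformat{\section}{\normalfont\bfseries}{\thesection}{1em}{}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{1em}{}

\begin{document}
\title{Centers of Hecke algebras of types $D_n$ and $G(r,p,n)$}
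\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the center of the Hecke algebra of type $G(r,p,n)$ in terms of Jucys-Murphy elements, for every Hecke parameter $q\neq 1$ and all nonzero cyclotomic parameters. It is a direct sum of $\gcd(p,n)$ cyclic modules over a ring of symmetric polynomials. This settles the analogue of the Dipper-James conjecture in type $D$, for $q\ne1$ and in characteristic other than $2$.
\end{abstract}

\section{Introduction.}
Symmetric polynomials in Jucys-Murphy elements are central in the Iwahori-Hecke algebra of the symmetric group. Dipper and James conjectured that there are no other central elements \cite{DJ}, and this was proved by Francis and Graham \cite{FG}. The same question for Ariki-Koike algebras, that is, in type $G(r,1,n)$, is known as the center conjecture. It was answered for semisimple algebras in \cite{AK}, for $n=2$ in \cite{Mc}, and for the degenerate algebras in \cite{Br}. Hu and Shi proved that the dimension of the center does not depend on the parameters, and announced a proof of the conjecture itself \cite{HS}.

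The remaining infinite series of complex reflection groups is $G(r,p,n)$ with $p>1$. It contains the Weyl groups of type $D_n$, for which $r=p=2$. Here symmetric polynomials do not suffice, even generically: some irreducible modules of the Ariki-Koike algebra split upon restriction, and a symmetric polynomial acts by the same scalar on all the summands. Ariki determined the center in the semisimple case \cite{Ar}, and in type $D$ there is the basis of Geck and Rouquier \cite{GR}. To our knowledge, no description in terms of Jucys-Murphy elements was available beyond the semisimple case.

We give such a description. Let the ground field contain a primitive $p$th root of unity, let $q\neq1$, and let $\Lambda^{(p)}$ be spanned by the homogeneous symmetric polynomials in Jucys-Murphy elements whose degree is divisible by $p$. We show that the center of the Hecke algebra of type $G(r,p,n)$ is
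\[
\bigoplus_{\xi^p=\xi^n=1}\Lambda^{(p)}\varepsilon_\xi
\]
for certain elements $\varepsilon_\xi$, with $\varepsilon_1=1$. The summand attached to a root of unity of order $e$ comes from an Ariki-Koike algebra of type $G(r/e,1,n/e)$ with parameter $q^e$. When $q^e=1$, the center conjecture fails for this smaller algebra. However, what occurs in that case is a rescaled form of its center, and we show that this form is still a cyclic module. From \cite{HS} we use only the dimension formula. Our argument covers $p=1$, but the claim of novelty concerns $p>1$.

The paper has the following structure. Section \ref{sec:two} introduces the algebras, their twisted traces and twisted characters. Section \ref{sec:three} relates twisted traces to traces of the smaller algebra, see Theorem \ref{thm:descent}. In Section \ref{sec:four} we prove that the latter form a cyclic module, first when the smaller algebra has Hecke parameter $1$ and then in general. We deduce the description of the center (Theorem \ref{thm:main} and Corollary \ref{cor:D}) and of the blocks (Corollary \ref{cor:blocks}).

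\section{Cyclotomic Hecke algebras and twisted traces.}\label{sec:two}

\subsection{Affine Hecke algebras.}
Let $\Br_n$ be the group generated by $T_1,\dots,T_{n-1},X_1$, subject to the usual braid relations for the $T_i$, to $T_1X_1T_1X_1=X_1T_1X_1T_1$, and to $T_iX_1=X_1T_i$ for $i>1$. The \emph{Jucys-Murphy elements} $X_{i+1}=T_iX_iT_i$ commute with each other. We set $\deg X_i=1$ and $\deg T_i=0$. The quotient by the relations $T_i^2=1$ is the extended affine Weyl group $W_n=\Z^n\rtimes S_n$. Its conjugacy classes are indexed by multisets $\{(k_i,a_i)\}$ with $\sum k_i=n$, which record the length and the degree of each cycle. For $\beta\in\Br_n$, let $|\beta|$ be $n$ minus the number of cycles of its permutation.

The group $\Br_n$ is the braid group of an annulus. Projecting the annulus onto a circle, we draw a braid on a cylinder and its closure on a torus. The length of an element of $W_n$ is the least number of crossings in such a diagram. Placing two braids in nested annuli gives a homomorphism $\Br_k\times\Br_l\to\Br_{k+l}$, which shifts by $k$ the indices of the $T_i$ and $X_i$ in the second factor.

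Let $v$ be a unit of a commutative ring, and put
\[
q=v^2,\qquad \alpha=\alpha(v)=v-v^{-1},\qquad [e]=v^{e-1}+v^{e-3}+\dots+v^{1-e}.
\]
The affine Hecke algebra $\Ha_n=\Ha_n(v)$ is the quotient of the group algebra of $\Br_n$ by the relations $T_i-T_i^{-1}=\alpha$. It has a basis $T_wX^{\mathbf a}$, $w\in S_n$, $\mathbf a\in\Z^n$. To expand a braid in this basis one uses the relations of $\Br_n$, the rules
\begin{equation}\label{eq:rules}
\begin{gathered}
T_i^{-1}=T_i-\alpha,\qquad T_i^2=1+\alpha T_i,\\
X_{i+1}T_i=T_iX_i+\alpha X_{i+1},\qquad X_iT_i=T_iX_{i+1}-\alpha X_{i+1},
\end{gathered}
\end{equation}
and the analogues of the last two for $X_i^{-1}$ and $X_{i+1}^{-1}$. The ring $\Lambda_n$ of symmetric Laurent polynomials in the $X_i$ is central. For $I\subset\{1,\dots,n-1\}$, let $T_I$ be the product of the $T_i$, $i\in I$, with indices decreasing from left to right.

\subsection{Cyclotomic quotients.}
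Let $F$ be a monic polynomial of degree $r$. Here and below, such a polynomial is assumed to have invertible constant term. The Ariki-Koike algebra is $\He_n^F=\He_n^F(v)=\Ha_n/(F(X_1))$. The elements $T_wX^{\mathbf a}$ with $0\le a_i<r$ form a basis \cite{AK}, and the coefficient of $1$ in this basis is a symmetrizing trace $\tau$ \cite{MM}. Write $N(r,n)$ for the number of $r$-partitions of $n$.

\begin{theorem}[\cite{HS}]\label{thm:HS}
Over any field, the center of $\He_n^F$ has dimension $N(r,n)$.
\end{theorem}

If $F$ is a polynomial in $X^p$, then $\He_n^F$ is graded by $\Z/p$, and $\tau$ vanishes in nonzero degrees. The degree zero part $\He_{r,p,n}$ is the \emph{Hecke algebra of type $G(r,p,n)$}, see \cite{Ar}, \cite{RR}. For $p=2$ and $F=X^2-1$, it is the Iwahori-Hecke algebra $\He(D_n)$.

\subsection{Twisted traces and the elements representing them.}
Let $\xi$ be a root of unity of order $e$, and let $\sigma$ be the automorphism of $\Ha_n$ with $\sigma(T_i)=T_i$, $\sigma(X_i)=\xi X_i$. It descends to $\He_n^F$ if $F$ is a polynomial in $X^e$.

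\begin{definition}
For $H=\Ha_n$ or $H=\He_n^F$, the twisted center and the twisted cocenter are
\[
Z^\xi(H)=\{z\in H: hz=z\sigma(h)\text{ for all }h\},\qquad C^\xi(H)=H/\mathrm{span}\{hh'-\sigma(h')h\}.
\]
Both are $\Lambda_n$-modules. We write $[h]$ for the class of $h$, call a functional on $C^\xi(H)$ a twisted trace, and omit $\xi$ when $\xi=1$.
\end{definition}

For braids $\beta,\gamma$ we have
\begin{equation}\label{eq:conj}
[\gamma^{-1}\beta\gamma]=\xi^{\deg\gamma}[\beta].
\end{equation}

\begin{lemma}\label{lem:rep}
\begin{enumerate}[label=(\alph*).]
\item The map $z\mapsto\tau(z\,\cdot\,)$ is an isomorphism of $\Lambda_n$-modules $Z^\xi(\He_n^F)\to C^\xi(\He_n^F)^*$.
\item Over a field with a primitive $p$th root of unity,
\[
Z(\He_{r,p,n})=\bigoplus_{\xi^p=1}\bigl(Z^\xi(\He_n^F)\cap\He_{r,p,n}\bigr).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\tau(zhh')-\tau(z\sigma(h')h)=\tau((h'z-z\sigma(h'))h)$, and $\tau$ is non-degenerate. This gives (a). Conjugation by $X_1$ acts on $Z(\He_{r,p,n})$ with order dividing $p$, because $X_1^p\in\He_{r,p,n}$. Its eigenspaces are the summands in (b).
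\end{proof}

\subsection{Twisted characters.}\label{sec:char}
We recall the seminormal modules of \cite{AK}, normalized as in \cite{RR}. Let $w_1,\dots,w_r$ lie in a field, with $w_av^{2c}$ distinct for distinct pairs $(a,c)$. The content of the box in row $i$ and column $j$ of the component $a$ of an $r$-partition $\lambda$ is $w_av^{2(j-i)}$. We identify a standard tableau of shape $\lambda$ with its sequence of contents $x=(x_1,\dots,x_n)$. The module $V_\lambda$ has a basis $\mathsf b_x$ indexed by these tableaux, and
\[
X_i\mathsf b_x=x_i\mathsf b_x,\qquad
T_i\mathsf b_x=\frac{\alpha}{1-x_i/x_{i+1}}\,\mathsf b_x+\frac{v-v^{-1}x_i/x_{i+1}}{1-x_i/x_{i+1}}\,\mathsf b_{s_ix}.
\]
Here $s_i$ exchanges $x_i$ and $x_{i+1}$, and $\mathsf b_{s_ix}=0$ if $s_ix$ is not standard.

Let $n=em$, let $\xi\in\mathbb C$ have order $e$, and let $v,w_1,\dots,w_d$ be indeterminates. For a $d$-partition $\nu$ of $m$, let $\chi_\nu$ be the character of the corresponding module of $\Ha_m(v^e)$ with parameters $u_a=w_a^e$. Its values on braids are integral Laurent polynomials in $v^e$ and the $u_a$ \cite{DJM}. Let $\nu^{(e)}$ be the $ed$-partition consisting of $e$ copies of $\nu$, with parameters $\xi^iw_a$. The operator $A\mathsf b_x=\mathsf b_{\xi x}$ on $V_{\nu^{(e)}}$ satisfies $hA=A\sigma(h)$. Hence $\chi^\xi_\nu(h)=\mathrm{tr}(Ah)$ is a twisted trace on $\Ha_n(v)$.

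Call $I\subset\{1,\dots,n-1\}$ \emph{admissible} if it contains every index not divisible by $e$, and put $I'=\{j: ej\in I\}$. For $z=(z_1,\dots,z_m)$, write
\[
x(z)=(z_1,\xi^{-1}z_1,\dots,\xi^{1-e}z_1,\ \dots,\ z_m,\xi^{-1}z_m,\dots,\xi^{1-e}z_m).
\]
Given an admissible $I$ and a Laurent polynomial $g$ in $n$ variables, set
\[
g^\flat(y_1,\dots,y_m)=e^{-m}\sum_{z_1^e=y_1,\dots,z_m^e=y_m}g(x(z))\prod_{j\in I'}\sum_{i=0}^{e-1}(z_j/z_{j+1})^i.
\]
This is a Laurent polynomial, since the average retains the monomials in $z$ with all exponents divisible by $e$. Directly from the definition,
\begin{equation}\label{eq:flat}
1^\flat=1,\qquad \bigl(h(X_1^e,X_{e+1}^e,\dots,X_{n-e+1}^e)\,g\bigr)^\flat=h\,g^\flat,\qquad (fg)^\flat=\bar f g^\flat\quad(f\in\Lambda_n),
\end{equation}
where $\bar f\in\Lambda_m$ is defined by $\bar f(z_1^e,\dots,z_m^e)=f(x(z))$. The map $f\mapsto\bar f$ is surjective, because $\prod_i(Y-x(z)_i)=\prod_j(Y^e-z_j^e)$.

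The next lemma is a variant of the bitrace computation of Halverson and Ram \cite{HR}.

\begin{lemma}\label{lem:char}
We have $\chi_\nu^\xi(T_Ig)=0$ unless $I$ is admissible. For admissible $I$,
\[
\chi_\nu^\xi(T_Ig)=[e]^m\alpha^{|I'|}\sum_y\frac{g^\flat(y)}{\prod_{j\in I'}(1-y_j/y_{j+1})}=[e]^{m-|I'|}\chi_\nu(T_{I'}g^\flat),
\]
where $y$ runs over the standard tableaux of shape $\nu$, for the parameters $v^e$ and $u_a$.
\end{lemma}
\begin{proof}
Apply the $T_i$, $i\in I$, to $\mathsf b_x$ in increasing order, choosing at each step the diagonal or the off-diagonal term. These choices cut $x$ into consecutive segments, and a segment $(x_i,\dots,x_{i+k-1})$ is replaced by $(x_{i+1},\dots,x_{i+k-1},x_i)$. The term contributes to the trace only if the result is $\xi^{-1}x$. This means that $x_{i+l}=\xi^{-l}x_i$ within each segment, and that $e$ divides $k$. Between two equal contents $c$ of a standard tableau there is a content $v^2c$, so $k=e$. Thus $I$ is admissible and $x=x(z)$.

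Each segment adds the same box to all $e$ copies of $\nu$. So $x(z)$ is standard exactly when $y=(z_1^e,\dots,z_m^e)$ is. The off-diagonal coefficients in one segment multiply to
\[
\prod_{l=1}^{e-1}\frac{v-v^{-1}\xi^l}{1-\xi^l}=\frac{[e]}{e}.
\]
When $T_{ej}$ is applied, for $j\in I'$, the positions $ej$ and $ej+1$ hold $z_j$ and $z_{j+1}$, and its diagonal coefficient is $\alpha/(1-z_j/z_{j+1})$. Summing over $z$ and using $(1-\rho)^{-1}=(1+\rho+\dots+\rho^{e-1})/(1-\rho^e)$, we get the first equality. The second follows from the case $e=1$ of the first, since $\alpha(v^e)=[e]\alpha$.
\end{proof}

\section{Descent of twisted traces.}\label{sec:three}

\subsection{Two spanning sets.}
The first spanning set is adapted to the cyclotomic relation.

\begin{lemma}\label{lem:span}
\begin{enumerate}[label=(\alph*).]
\item Let $F$ be a polynomial in $X^e$, possibly $F=1$. The image of the ideal $(F(X_1))$ in $C^\xi(\Ha_n)$ is spanned by the classes $[T_Ig\,F(X_1)]$, with $g$ a Laurent polynomial.
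\item For $\xi=1$, the class of a braid $\beta$ is an integral combination of classes $\alpha^i[T_IX^{\mathbf a}]$ with $i+|I|\ge|\beta|$.
\end{enumerate}
\end{lemma}
\begin{proof}
The image of the ideal is spanned by the classes $[hF(X_1)]$. Let $H_i$ be the subalgebra generated by $T_j,X_j^{\pm1}$ for $j\ge i$. It is spanned by the elements $h'X_i^a$ and $h'T_ih''X_i^a$ with $h',h''\in H_{i+1}$. Let $M_i$ be the span of the $T_Ig$ with $I\subset\{1,\dots,i-1\}$ and $g$ depending on $X_1,\dots,X_i$. By \eqref{eq:rules}, $M_i$ is stable under left multiplication by $X_1^{\pm1},\dots,X_i^{\pm1}$. It commutes with $H_{i+1}$, and so does $F(X_1)$. Therefore, for $\mu\in M_i$,
\[
[h'T_ih''X_i^a\mu F(X_1)]=[\sigma(h'')h'\cdot T_iX_i^a\mu F(X_1)],\qquad T_iX_i^a\mu\in M_{i+1}.
\]
So the image of $H_iM_iF(X_1)$ is contained in the image of $H_{i+1}M_{i+1}F(X_1)$. Since $H_1=\Ha_n$ and $H_nM_n=M_n$, we obtain (a).

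For (b), give $\alpha^i\beta$ the weight $i+|\beta|$. The reduction above uses only conjugation and the rules \eqref{eq:rules}. Each rule replaces a braid by a braid with the same permutation, plus $\pm\alpha$ times a braid whose permutation differs by a transposition. So the weight never decreases.
\end{proof}

The second spanning set comes from straight lines on the torus, as in \cite{MS}, \cite{GN}. We use the following theorem of He and Nie \cite[Theorem A]{HN}. Every element of $W_n$ can be brought to minimal length in its conjugacy class by successive conjugations, by simple affine reflections and elements of length zero, none of which increases the length. Moreover, two elements of minimal length in one class are strongly conjugate, so that their positive lifts are conjugate in $\Br_n$.

Let $\A=\Z[\xi,e^{-1},v^{\pm1}]$, where $\xi\in\mathbb C$ has order $e$ and $v$ is an indeterminate.

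\begin{proposition}\label{prop:sep}
Over $\A$, we have $C^\xi(\Ha_n)=0$ unless $e$ divides $n$. If $n=em$, then no nonzero element of $C^\xi(\Ha_n)$ is killed by all $\chi_\nu^\xi$, where $\nu$ runs over the $m$-partitions of $m$.
\end{proposition}
\begin{proof}
Let $\mathcal O=\{(k_i,a_i)\}$ be a class in $W_n$. The closure of a diagram representing an element of $\mathcal O$ consists of curves on the torus in the homology classes $(k_i,a_i)$. It has at least
\[
\sum_{i<j}|k_ia_j-k_ja_i|+\sum_i(g_i-1),\qquad g_i=\gcd(k_i,a_i),
\]
crossings. To attain this bound, take closed straight lines in general position and replace the $i$th by a thin $g_i$-fold spiral with $g_i-1$ crossings. Lift the curves to disjoint nested annuli. We obtain a braid $\beta_{\mathcal O}$ with the minimal number of crossings, which is conjugate to an element $(\beta_1,\beta_2,\dots)$ of $\Br_{k_1}\times\Br_{k_2}\times\cdots$.

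The classes $[\beta_{\mathcal O}]$ span $C^\xi(\Ha_n)$, by induction on the number of crossings. Indeed, modulo diagrams with fewer crossings we may change crossings freely, and by \eqref{eq:conj} we may conjugate at the cost of a root of unity. By the theorem of He and Nie, these operations either shorten a given diagram or turn it into some $\beta_{\mathcal O}$.

The braid $(\beta_1,\beta_2,\dots)$ commutes with $\beta_i$, which has degree $a_i$. It also commutes with the product of the Jucys-Murphy elements of the $i$th factor, which has degree $k_i$. Every nonzero $1-\xi^j$ is a unit of $\A$. So \eqref{eq:conj} gives $[\beta_{\mathcal O}]=0$ unless $e$ divides all $k_i$ and $a_i$. This proves the first claim.

It remains to show that the functions $\nu\mapsto\chi_\nu^\xi(\beta_{\mathcal O})$, for $\mathcal O=\{(ek_i,ea_i)\}_{i=1}^\ell$, are linearly independent over $\A$. By Lemmas \ref{lem:char} and \ref{lem:span}, their values are Laurent polynomials in $v$ and the $u_a$. It is thus enough to prove independence over $\mathbb C$ at $v=1$. There $\chi^\xi_\nu$ is a twisted trace on the group algebra of $W_n$. By Lemma \ref{lem:char}, \eqref{eq:conj} and \eqref{eq:flat}, its value at $\beta_{\mathcal O}$ is a nonzero constant, independent of $\nu$, times $\chi_\nu(w)$, where $w\in W_m$ lies in the class $\{(k_i,a_i)\}$. The Frobenius formula for wreath products reads
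\[
\sum_\nu\chi_\nu(w)\prod_{c=1}^m s_{\nu_c}(\mathbf t_c)=\prod_{i=1}^\ell\ \sum_{c=1}^mu_c^{a_i}p_{k_i}(\mathbf t_c),
\]
with Schur functions and power sums in independent alphabets $\mathbf t_c$. The monomial $\prod_iu_i^{a_i}p_{k_i}(\mathbf t_i)$ occurs on the right for the class of $w$ and for no other class.
\end{proof}

\subsection{A rescaled cocenter.}
In this subsection $\xi=1$, the parameter is called $s$, and we write $y_i$ for $X_i$. By Proposition \ref{prop:sep}, the cocenter $C(\Ha_m(s))$ is torsion-free over $\Z[s^{\pm1}]$.

\begin{definition}
Let $L_m\subset C(\Ha_m(s))[\alpha(s)^{-1}]$ be the $\Z[s^{\pm1}]$-span of the elements
\[
E_I(g)=\alpha(s)^{-|I|}[T_Ig].
\]
\end{definition}

This is a $\Lambda_m$-module, graded by $\deg g$. The maps $\Br_k\times\Br_l\to\Br_{k+l}$ make $L=\bigoplus_{m\ge0}L_m$ an algebra, in which the elements $E_I(g)$ are multiplied by concatenation. Elements of this kind are familiar from the shuffle algebra, see \cite{Ne}, \cite{GN}.

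\begin{lemma}\label{lem:L}
\begin{enumerate}[label=(\alph*).]
\item For $j\in I$ we have $E_I((1-y_j/y_{j+1})g)=E_{I\setminus\{j\}}(g)$.
\item The algebra $L/\alpha(s)L$ is commutative.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:char} with $e=1$, the two sides of (a) have the same characters. They are equal by Proposition \ref{prop:sep}.

By Lemma \ref{lem:span}(b), $L$ is spanned by the elements $\alpha(s)^{-|\beta|}[\beta]$ for all braids $\beta$. Superpose the closed diagrams of two braids $\beta_1,\beta_2$. The products $[\beta_1][\beta_2]$ and $[\beta_2][\beta_1]$ correspond to the two ways of placing one diagram above the other. Pass from one to the other by changing the mixed crossings one at a time. Each change contributes $\pm\alpha(s)[\gamma]$, where $\gamma$ is obtained by smoothing a crossing between two different components. Hence $|\gamma|=|\beta_1|+|\beta_2|+1$, and the commutator of the two rescaled classes lies in $\alpha(s)^2L$.
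\end{proof}

For a field $K$, an element $s\in K^\times$ and a monic polynomial $G\in K[Y]$, put
\[
\C_m(s,G)=(L_m\otimes K)\,/\,\mathrm{span}\{E_I(G(y_1)g)\}\quad(m\ge1),\qquad \C_0(s,G)=K.
\]
If $s^2\neq1$, then $\C_m(s,G)=C(\He_m^G(s))$ by Lemma \ref{lem:span}(a).

\subsection{The descent theorem.}
We can now compare the two cocenters.

\begin{theorem}\label{thm:descent}
Let $K$ be a field, let $v^2\ne1$, let $\xi\in K^\times$ have order $e$, and let $F(X)=G(X^e)$. Then $C^\xi(\He_n^F)=0$ unless $e$ divides $n$. For $n=em$, there is an isomorphism
\[
\Phi:C^\xi(\He_n^F(v))\longrightarrow\C_m(v^e,G),\qquad
\Phi[T_Ig]=\begin{cases}\alpha^{|I'|}E_{I'}(g^\flat)&\text{if $I$ is admissible,}\\0&\text{otherwise.}\end{cases}
\]
It divides degrees by $e$, and $\Phi(fc)=\bar f\,\Phi(c)$ for $f\in\Lambda_n$.
\end{theorem}
\begin{proof}
Cocenters commute with base change, and there is a homomorphism $\A[\alpha^{-1}]\to K$ respecting $v$ and $\xi$. The vanishing therefore follows from Proposition \ref{prop:sep}.

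Let $n=em$, and work first over $\A[\alpha^{-1}]$, which is flat over $\Z[s^{\pm1}]$ via $s=v^e$. By Proposition \ref{prop:sep}, the functionals $[e]^{-m}\chi^\xi_\nu$ embed $C^\xi(\Ha_n)$ into the space of functions of $\nu$. Likewise, the $\chi_\nu$ embed $L_m\otimes\A[\alpha^{-1}]$ into the same space. By Lemma \ref{lem:char}, the class $[T_Ig]$ and its proposed image give the same function. These classes span, by Lemma \ref{lem:span}(a). So the formula defines an injection $C^\xi(\Ha_n)\to L_m\otimes\A[\alpha^{-1}]$. By \eqref{eq:flat}, it is surjective and has the stated linearity.

Now pass to $K$. By Lemma \ref{lem:span}(a), $C^\xi(\He_n^F)$ is the quotient of $C^\xi(\Ha_n)$ by the classes $[T_Ig\,G(X_1^e)]$. By \eqref{eq:flat}, their span is mapped onto the span of the $E_{I'}(G(y_1)h)$, for all $I'$ and $h$.
\end{proof}

\section{Centers.}\label{sec:four}

\subsection{Traces of the smaller algebra.}\label{sec:lattice}
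Our next goal is the following.

\begin{theorem}\label{thm:cyclic}
Let $K$ be a field, $s\in K^\times$, and $\deg G=d$. Then $\dim\C_m(s,G)=N(d,m)$, and the $\Lambda_m$-module $\C_m(s,G)^*$ is generated by one functional. If $G$ is a polynomial in $Y^c$, this functional can be chosen to vanish in all degrees not divisible by $c$.
\end{theorem}

The generators will be defined over $K$, so in the proof we may enlarge $K$ and assume that $G$ splits. Put $N=N(d,m)$ and $R=\Z[s^{\pm1},u_1^{\pm1},\dots,u_d^{\pm1}]$, and map $R$ to $K$ by sending the $u_a$ to the roots of $G$. We regard $R^N$ as the ring of functions on $d$-partitions of $m$. Let $\Lc\subset\alpha(s)^{-m}R^N$ be the $R$-span of the functions $\nu\mapsto\chi_\nu(E_I(g))$. This is a finitely generated module of rank $N$, and $\Lc\otimes_RK$ is a quotient of $\C_m(s,G)$. Consequently,
\begin{equation}\label{eq:semi}
\dim\C_m(s,G)\ge\dim(\Lc\otimes_RK)\ge N.
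\end{equation}
For $s^2\ne1$ both inequalities are equalities, by Theorem \ref{thm:HS} and Lemma \ref{lem:rep}(a). We will see in Section \ref{sec:one} that the same holds for $s^2=1$. Once this is known, $\Lc$ is a projective $R$-module, and $\C_m(s,G)=\Lc\otimes_RK$ in all cases.

\subsection{The case $s^2=1$.}\label{sec:one}
We test traces against the symmetric polynomials $\prod_iP(y_i)$. In \cite{TZ}, such products with $\deg P\le2$ are used to represent Markov traces in types $B$ and $D$. Here $P$ will be a generic polynomial of large degree.

\begin{proof}[Proof of Theorem \ref{thm:cyclic} for $s^2=1$.]
The relations defining $\C=\bigoplus_m\C_m(s,G)$ span a right ideal of $L\otimes K$. By Lemma \ref{lem:L}(b), $\C$ is a commutative algebra. It is spanned by products of the elements
\[
D_k(f)=E_{\{1,\dots,k-1\}}\bigl(f/(y_2\cdots y_k)\bigr)\in\C_k(s,G).
\]
For $f_1$ depending on $y_1,\dots,y_j$ and $f_2$ depending on $y_{j+1},\dots,y_k$, Lemma \ref{lem:L}(a) and the definition of $\C$ give
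\begin{equation}\label{eq:D}
D_k\bigl((y_{j+1}-y_j)f_1f_2\bigr)=D_j(f_1)D_{k-j}(f_2),\qquad D_k(G(y_1)f)=0.
\end{equation}
Modulo $G(y_1)$ and the differences $y_{j+1}-y_j$, every Laurent polynomial is a polynomial in $y_1$ of degree less than $d$. By induction on $k$, the algebra $\C$ is generated by the elements $D_{k,b}=D_k(y_1^b)$ with $k\ge1$ and $0\le b<d$. There are $N(d,m)$ monomials in them which lie in $\C_m(s,G)$. So equality holds in \eqref{eq:semi}, and $\C$ is the polynomial ring in the $D_{k,b}$.

For a polynomial $f$, let $\rho_k(f)$ be the coefficient of $(y_1\cdots y_k)^{-1}$ in
\[
f\cdot\prod_{i=1}^kG(y_i)^{-1}\cdot\prod_{j=1}^{k-1}\ \sum_{l_j\ge0}y_j^{l_j}y_{j+1}^{-l_j-1},
\]
where $G^{-1}$ is expanded in negative powers. The $j$th sum is an expansion of $(y_{j+1}-y_j)^{-1}$, and only $G(y_1)^{-1}$ contributes negative powers of $y_1$. Hence the $\rho_k$ satisfy the relations \eqref{eq:D}. Let $\psi:\C\to K$ be the homomorphism with $\psi(D_{k,b})=\rho_k(y_1^b)$. The same induction shows that $\psi(D_k(f))=\rho_k(f)$ for all polynomials $f$.

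Let $P(y)=\sum_{i=0}^{md}c_iy^i$, where $c_i$ is an indeterminate of weight $i$, and set
\[
\varphi_{k,b}=\rho_k\bigl(y_1^bP(y_1)\cdots P(y_k)\bigr),\qquad 1\le k\le m,\quad 0\le b<d.
\]
We claim that these polynomials are algebraically independent. Put $M=kd-1-b$. As $(k,b)$ varies, $M$ takes each value $0,\dots,md-1$ once. Comparing total degrees, we see that all terms of $\varphi_{k,b}$ have weight at least $M$, and that the part $\varphi^0_{k,b}$ of weight $M$ is obtained by replacing $G$ with $Y^d$. For $M=0$ it equals $c_0$. For $M>0$, its terms containing $c_M$ come from the monomials $y_1^by_i^M$. Such a monomial forces $l_j=jd-1-b$ for $j<i$ and $l_j=(j-k)d$ for $i\le j<k$. Only $i=k$ is possible, so
\[
\varphi^0_{k,b}=c_0^{k-1}c_M+(\text{a polynomial in }c_0,\dots,c_{M-1}).
\]
Thus the $\varphi^0_{k,b}$ are algebraically independent. Taking the part of lowest weight in a relation, we see that the $\varphi_{k,b}$ are too.

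Write a nonzero $x\in\C_m(s,G)$ as a polynomial in the $D_{k,b}$. Then $\psi(x\prod_{i=1}^mP(y_i))$ is the same polynomial evaluated at the $\varphi_{k,b}$, so it is nonzero. The coefficients of $\prod_iP(y_i)$ lie in $\Lambda_m$. Therefore $\Lambda_m\psi=\C_m(s,G)^*$.

Finally, the count of degrees shows that $\psi(D_{k,b})=0$ unless $(k,b)=(1,d-1)$. If $G$ is a polynomial in $Y^c$, then $\psi$ is therefore supported on $\C_m(s,G)$ in degree $m(d-1)\equiv-m$ modulo $c$. The generator $(y_1\cdots y_m)^{-1}\psi$ is supported in degree zero.
\end{proof}

\subsection{The case $s^2\neq1$.}
Let $\overline\Lambda\subset R^N$ be the ring of functions obtained by evaluating symmetric Laurent polynomials with coefficients in $R$ at the contents of $\nu$. We first show that it is a free $R$-module. For the link between such rings and quiver varieties, compare \cite{SVV}, \cite{KS}.

The following consequence of Hensel's lemma will be used twice.
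\begin{enumerate}[label=(H).]
\item Let $A\subset B$ be finite commutative algebras over a field $\kappa$, or over a complete discrete valuation ring with residue field $\kappa$, and let all residue fields of $B$ be $\kappa$. Suppose that a monic $P\in A[Y]$ factors as $\prod_cP_c$ over $B$, where on each local factor of $B$ the polynomial $P_c$ is monic and its reduction has all roots in a set $S_c\subset\kappa$. If the $S_c$ are disjoint, then all $P_c$ lie in $A[Y]$. The ring $A$ also contains the idempotents which separate the different reductions of $P$.
\end{enumerate}
Indeed, $A$ is a product of local rings. On each of them $P$ has a single reduction, whose coprime factorization lifts to $A$, and the lift is unique over $B$.

\begin{proposition}\label{prop:free}
The $R$-module $\overline\Lambda$ is free.
\end{proposition}
\begin{proof}
Let $\mathfrak M$ be the moduli space of framed torsion-free sheaves on $\mathbb P^2_{\mathbb C}$ of rank $d$ and with $c_2=m$, and let $\mathcal V$ be its tautological bundle of rank $m$. The torus $\mathbb T$ with representation ring $R$ acts on the framing through the $u_a$, and on the plane with weights $s^{2},s^{-2}$. We use the following standard facts, see \cite{NY}. The fixed points are indexed by the $d$-partitions $\nu$ of $m$, and the weights of $\mathcal V$ at $\nu$ are the contents of $\nu$. A contracting one-parameter group commuting with $\mathbb T$ paves $\mathfrak M$ by $N$ affine cells stable under $\mathbb T$. It paves in the same way the fixed locus $\mathfrak M^{\Gamma}$ of any closed subgroup $\Gamma\subset\mathbb T$.

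Hence the equivariant Grothendieck ring $\mathsf K^{\mathbb T}(\mathfrak M)$ is free of rank $N$ over $R$, and restriction to the fixed points embeds it in $R^N$. It suffices to show that $\mathsf K^{\mathbb T}(\mathfrak M)$ is generated as an $R$-algebra by the exterior powers of $\mathcal V$. This is a form of Kirwan surjectivity. We deduce it from the theorem of McGerty and Nevins \cite{MN} that the integral cohomology of a smooth Nakajima quiver variety is generated by the Chern classes of the tautological bundles.

By Nakayama's lemma, we may tensor with a residue field $\kappa$ of $R$. Let $\Gamma$ be the common kernel of the characters of $\mathbb T$ which map to $1\in\kappa$. Then distinct characters of $\Gamma$ have distinct images in $\kappa$. Consider the restriction
\[
\mathsf K^{\mathbb T}(\mathfrak M)\otimes_R\kappa\longrightarrow \mathsf K^{\mathbb T}(\mathfrak M^\Gamma)\otimes_R\kappa=\mathsf K(\mathfrak M^\Gamma)\otimes_\Z\kappa.
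\]
Push-forward followed by restriction is multiplication by the Euler class of the normal bundle, which is invertible. Both sides have dimension $N$, so the restriction is an isomorphism.

The locus $\mathfrak M^\Gamma$ is a disjoint union of smooth quiver varieties, for disjoint unions of cyclic or linear quivers. They are indexed by the ranks of the isotypic components $\mathcal V_\chi$ of $\mathcal V$, and the $\mathcal V_\chi$ are their tautological bundles. Because of the paving, the cohomology of each of them is the associated graded ring of its Grothendieck ring. By \cite{MN}, the latter is generated by the exterior powers of the $\mathcal V_\chi$. Now apply (H) to $P=\sum_i(-1)^i[\wedge^i\mathcal V]Y^{m-i}$ and to its factorization given by $\mathcal V=\bigoplus\mathcal V_\chi$. The algebra generated by the coefficients of $P$ contains the idempotents of the components and the exterior powers of all $\mathcal V_\chi$, as required.
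\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cyclic} for $s^2\ne1$.]
We show that $\tau$ is a generator. Let $R'=R[\alpha(s)^{-1}]$, and let $Z$ be the center of $\He_m^G(s)$ over $R'$, with $G=\prod_a(Y-u_a)$. By Lemma \ref{lem:rep}(a), we have $Z\cong\Lc^*\otimes_RR'$, with $1$ corresponding to $\tau$. As $\Lc$ is projective, $Z\otimes K\cong\C_m(s,G)^*$. Central characters embed $Z$ in $(R')^N$, and it remains to prove that $Z=\overline\Lambda\otimes_RR'$. By Proposition \ref{prop:free}, the right side is the intersection of its localizations at the primes $\p$ of height one. So it suffices to prove $Z_\p=\overline\Lambda_\p$ for such primes.

If the elements $u_as^{2c}$ remain distinct modulo $\p$, then symmetric polynomials in the contents separate the $d$-partitions modulo $\p$. In this case $\overline\Lambda_\p=R_\p^N$ and we are done. Otherwise $\p$ is generated either by some $u_a-s^{2c}u_b$ with $a\neq b$, or by a cyclotomic polynomial in $s$.

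Suppose that $\p=(u_a-s^{2c}u_b)$. There is a prime $\mathfrak q$ of $R$ containing this element and $s-1$. By Section \ref{sec:one} and Nakayama's lemma, $\Lc^*_{\mathfrak q}$ is a cyclic $\overline\Lambda_{\mathfrak q}$-module. Localizing further, we get $Z_\p=\overline\Lambda_\p z$ for some $z$. Write $1=fz$ with $f\in\overline\Lambda_\p$. Then $Z_\p=fZ_\p=\overline\Lambda_\p$.

Suppose that $\p$ is generated by a cyclotomic polynomial, and work over the completion of $R_\p$. All $u_a-s^{2c}u_b$ with $a\ne b$ are units. By \cite{DM}, the algebra $\He_m^G$ is then Morita equivalent to
\[
\bigoplus_{m_1+\dots+m_d=m}\He(S_{m_1})\otimes\dots\otimes\He(S_{m_d}),
\]
and the Specht module of $\nu$ corresponds to the tensor product of the Specht modules of its components. Since $s^2-1$ is a unit, the center of $\He(S_{m_a})$ consists of the symmetric polynomials in its elements $X_i$, by \cite{FG}. Let $P_a$ be the monic polynomial whose roots, at $\nu$, are the contents of the $a$th component of $\nu$. Then the completion of $Z_\p$ is generated by the idempotents of the above summands and the coefficients of the $P_a$. By (H), applied to $\prod_aP_a$ with $S_a=u_as^{2\Z}$, they lie in the completion of $\overline\Lambda_\p$.
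\end{proof}

\subsection{The center in types $G(r,p,n)$ and $D_n$.}
Recall that $\Lambda^{(p)}$ is the span of the homogeneous symmetric polynomials in $X_1,\dots,X_n$ of degree divisible by $p$.

\begin{theorem}\label{thm:main}
Let $K$ be a field containing a primitive $p$th root of unity, and let $v\in K^\times$ satisfy $v^2\neq1$. Let $F\in K[X^p]$ be monic of degree $r$, with $F(0)\neq0$. There are elements $\varepsilon_\xi\in\He_{r,p,n}$, indexed by the $\xi\in K$ with $\xi^p=\xi^n=1$, such that $\varepsilon_1=1$ and
\[
Z(\He_{r,p,n})=\bigoplus_{\xi^p=\xi^n=1}\Lambda^{(p)}\varepsilon_\xi .
\]
If $\xi$ has order $e$, then $Z^\xi(\He_n^F)=\Lambda_n\varepsilon_\xi$, and this space has dimension $N(r/e,n/e)$.
\end{theorem}
\begin{proof}
Let $\xi$ be a $p$th root of unity of order $e$, and write $F(X)=G(X^e)$, so that $G$ is a polynomial in $Y^{p/e}$. By Lemma \ref{lem:rep}(a) and Theorem \ref{thm:descent}, $Z^\xi(\He_n^F)$ vanishes unless $n=em$, in which case it is isomorphic to $\C_m(v^e,G)^*$. Let $\psi_\xi$ be the generator from Theorem \ref{thm:cyclic}, with $c=p/e$. Define $\varepsilon_\xi$ as the element representing the corresponding twisted trace:
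\[
\tau(\varepsilon_\xi h)=\psi_\xi(\Phi[h]),\qquad h\in\He_n^F.
\]
For $\xi=1$ we have $\psi_1\circ\Phi=\tau$, so $\varepsilon_1=1$. Since $f\mapsto\bar f$ is surjective, $Z^\xi(\He_n^F)=\Lambda_n\varepsilon_\xi$, and its dimension is as stated.

The functional $\psi_\xi\circ\Phi$ vanishes in the degrees not divisible by $p$, so $\varepsilon_\xi$ has degree zero in $\Z/p$. The inverse of $X_1\cdots X_n$ in $\He_n^F$ is a polynomial in this element. Hence the degree zero part of $\Lambda_n\varepsilon_\xi$ is $\Lambda^{(p)}\varepsilon_\xi$. We conclude by Lemma \ref{lem:rep}(b).
\end{proof}

\begin{corollary}\label{cor:D}
Let $\mathrm{char}\,K\ne2$ and $v^2\neq1$. For odd $n$, the center of $\He(D_n)$ consists of the even symmetric polynomials in $X_1,\dots,X_n$. For even $n$, it equals $\Lambda^{(2)}\cdot1\oplus\Lambda^{(2)}\varepsilon_{-1}$, and the dimension of the second summand is the number of partitions of $n/2$.
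\end{corollary}
\begin{proof}
Take $p=2$ and $F=X^2-1$. For $\xi=-1$, the map $\Phi$ kills all classes of odd degree, so the whole of $Z^{\xi}(\He_n^F)$ lies in $\He(D_n)$.
\end{proof}

\begin{remark}
If $v^{2e}\neq1$, then $\psi_\xi$ is the symmetrizing trace $\tau'$ of $\He^G_m(v^e)$. So $\varepsilon_\xi$ is the unique element of $Z^\xi(\He_n^F)$ for which $\tau(\varepsilon_\xi T_Ig)$ equals $[e]^{-|I'|}\tau'(T_{I'}g^\flat)$ for admissible $I$, and $0$ for all other $I$.

The assumption $v^2\ne1$ cannot be removed: for $v^2=1$, polynomials in the $X_i$ do not involve the symmetric group at all. The square root $v$ of $q$ serves only to simplify the formulas.
\end{remark}

\subsection{Blocks.}
Keep the assumptions of Theorem \ref{thm:main}, and let $K$ be algebraically closed. We recall two results of Lyle and Mathas \cite{LM}. Two $r$-partitions lie in the same block of $\He_n^F$ if and only if they have the same multiset of contents in $K$. In that case they are joined by a chain inside the block, each step of which removes one rim hook and adds another of the same size. The group of $p$th roots of unity permutes the blocks, through the automorphisms $\sigma$.

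\begin{corollary}\label{cor:blocks}
Let $B$ be a block of $\He_n^F$ with stabilizer $S$. If $B$ is not a matrix algebra, then the degree zero part of the sum of the blocks in its orbit is a single block of $\He_{r,p,n}$. Otherwise it is a product of $|S|$ matrix algebras.
\end{corollary}
\begin{proof}
This degree zero part is isomorphic to $B^S$. Suppose that $B$ is a matrix algebra. A generator of $S$ acts as conjugation by a matrix of order $|S|$, and $X_1$ permutes the $|S|$ eigenspaces of this matrix cyclically. So they are all nonzero, which gives the second claim.

Otherwise $B$ contains at least two $r$-partitions, by cellularity \cite{DJM}. By Lemma \ref{lem:rep}(b), it suffices to show that for $\xi\ne1$ every $z\in Z^\xi(\He_n^F)\cap B$ is nilpotent. If it is not, then $z^e$ is a unit of the local ring $Z(B)$, and $Z^\xi(\He_n^F)\cap B=zZ(B)$.

Since $\Lc$ is projective, the eigenvalues of $f\in\Lambda_m$ on $\C_m(s,G)$, with multiplicities, are its values at the contents of the $d$-partitions of $m$. By Theorem \ref{thm:descent}, the dimension of $Z^\xi(\He_n^F)\cap B$ is then the number of $r$-partitions in $B$ of the form $\nu^{(e)}$, while $\dim Z(B)$ is the number of all $r$-partitions in $B$. So all of them have this form. But two distinct $r$-partitions of this form cannot differ by moving one rim hook. Such a move either changes a single component, or shrinks one component and enlarges one other, whereas each component is repeated $e\ge2$ times. This contradiction proves the first claim.
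\end{proof}

\end{document}
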